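\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Simple Proof of the Tight Bounds for the Price of Anarchy\\
of Simultaneous First Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christodoulou, Kov\'acs, Sgouritsa and Tang proved that the Price of
Anarchy of simultaneous first-price auctions is at least $e/(e-1)$ for
OXS (and hence submodular) valuations, and at least $2$ for subadditive
valuations. Both bounds are tight, and hold for exact mixed Nash
equilibria under full information. We give a simpler proof of both.

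We observe that, against a suitable price distribution, a player cannot
earn more in expectation than the value of the items that nobody else
bids for. This requires only a bound on her marginal values, and it
holds however the prices of different items are correlated. It replaces
the instance-by-instance analysis of deviations, and what remains is
counting.

After changing one formula, the same proof gives both lower bounds for
all bid-dependent auctions, including all-pay auctions.
\end{abstract}

\section{Introduction}

In a \emph{combinatorial auction}, indivisible items are sold to players
who have values for bundles of items, and the aim is an allocation of
high total value, or \emph{social welfare}. The formats used in practice
are simple and are not truthful. Their quality is commonly measured by
the \emph{price of anarchy (PoA)}~\cite{KP99}, which compares the optimal
welfare with the welfare of the worst equilibrium.

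\paragraph{Item bidding}
A basic format sells every item in its own auction, and runs all these
auctions at the same time~\cite{Bik99,CKS08}. With first-price payments,
every mixed Nash equilibrium achieves at least a $1-1/e$ fraction of the
optimal welfare if the valuations are fractionally
subadditive~\cite{ST13}, and at least one half if they are
subadditive~\cite{FFGL13}. The same guarantees hold for Bayesian Nash
equilibria with independent valuations. The main result of Christodoulou,
Kov\'acs, Sgouritsa and Tang~\cite{CKST16} is that neither guarantee can
be improved, even under full information, and that the first one is
already tight for OXS valuations.

\paragraph{Our Contribution}
We reprove these lower bounds, which are listed in
Table~\ref{tbl:bounds}, together with their extension to the
\emph{bid-dependent} auctions of~\cite{CKST16}. The proofs use no
outside results.

Most of the work in~\cite{CKST16} goes into showing that the proposed
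bids form an equilibrium, because a deviating player may bid different
amounts on any number of items. This is done separately for each
construction. For OXS valuations, the argument uses that the opponents'
bids on substitute items are perfectly correlated, so that bidding on
several of them is dominated. For subadditive valuations, each of the
two players needs her own argument. For bid-dependent auctions both
proofs are repeated, with bids coupled through their quantiles and with
three further monotonicity calculations.

We replace all of this by one inequality. Call an item \emph{contested}
for a player if somebody else places a positive bid on it, and
\emph{free} otherwise. For a suitable price distribution, any bid costs
in expectation at least $V$ times the probability that it wins a
contested item. If no item has marginal value above $V$, then
\[
  \text{expected utility of any bid vector}
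  \;\le\;
  \text{expected value of the free items}.
\]
The shape of the valuation and the correlation of the prices play no
role here. To verify an equilibrium, it is enough to check that the
bundles won in the proposed profile make the inequality tight. That
check involves no deviations, and it depends only on which bids are
positive. As a by-product, the OXS equilibrium needs no dummy player
and works under every tie-breaking rule.

\begin{table}[t]
\centering
\caption{The lower bounds of~\cite{CKST16} for first-price auctions, and
the matching upper bounds.\label{tbl:bounds}}
\medskip
\begin{tabular}{|l|cr|cr|}
\hline
Valuations & \multicolumn{2}{c|}{Lower Bound}
           & \multicolumn{2}{c|}{Upper Bound}\\
\hline\hline
OXS, submodular, XOS & $e/(e-1)$ & Theorem~\ref{thm:oxs}
                     & $e/(e-1)$ & \cite{ST13}\\
Subadditive & $2$ & Theorem~\ref{thm:sub} & $2$ & \cite{FFGL13}\\
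\hline
\end{tabular}
\end{table}

\paragraph{Related Work}
The instances and the bid distributions that we use are not new; our
contribution is the argument that they yield equilibria.
Engelbrecht-Wiggans and Weber~\cite{EW79} found the ratio $e/(e-1)$ in a
restricted game, where each of $n$ unit-demand players may bid on only
one of $n$ items (see the survey~\cite{RST17}). The grid instance, which
attains this ratio with unrestricted bids, is due to~\cite{CKST16}, and
so is the idea of bidding on a random slice of the grid. The subadditive
instance also comes from~\cite{CKST16}, where it is adapted from the
AND-OR game of Hassidim et al.~\cite{HKMN11}.

Up to scaling, the price distribution of Section~\ref{sec:price} appears
in~\cite{HKMN11,CKST16}. It is an equal-profit distribution of the kind
used by Varian~\cite{Var80}. Reading its expected payment as a
second-price payment is an instance of the revenue equivalence of
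Vickrey~\cite{Vic61} and Myerson~\cite{Mye81}.

Roughgarden~\cite{Rou14} derived the bound $e/(e-1)$ for XOS valuations,
and the bound $2$ for subadditive ones, from communication complexity.
His method covers many more auction formats, but it concerns approximate
equilibria and does not give $e/(e-1)$ for submodular or OXS valuations.
For exact equilibria we know of no proof other than that
of~\cite{CKST16}, on which recent work still relies~\cite{KST26}.

\paragraph{Organization of the paper}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:submodular}
proves the equilibrium criterion and the bound $e/(e-1)$.
Section~\ref{sec:subadditive} derives the bound $2$ from the same
criterion, and Section~\ref{sec:general} treats bid-dependent auctions.

\section{Preliminaries}\label{sec:pre}

There are $n\ge 2$ players and a finite set $M$ of items. Player $i$ has
a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with
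$v_i(\emptyset)=0$, which is known to everybody. She submits a bid
$b_{ij}\ge0$ for each item $j$. Every item goes to a highest bidder, and
ties are resolved by a fixed, possibly randomized, rule. Let $X_i$ be
the bundle that player $i$ wins. In a \emph{first-price} auction her
utility is $u_i=v_i(X_i)-\sum_{j\in X_i}b_{ij}$. The social welfare is
$SW=\sum_i v_i(X_i)$, and $\OPT$ is its maximum over all allocations.

\subsection{Bidding strategies, Nash equilibria, and the price of anarchy}

In a mixed profile $\B=(B_1,\dots,B_n)$, the players draw their bid
vectors independently, player $i$ from the distribution $B_i$. The
profile is a \emph{mixed Nash equilibrium} if no player can raise her
expected utility by switching to another bid vector. The \emph{mixed
PoA} of a class of valuations is the supremum of $\OPT/\E[SW]$ over all
instances from the class and all their mixed Nash equilibria. A lower
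bound on it also applies to correlated, coarse correlated and Bayesian
equilibria, since these include the mixed ones.

The \emph{price} of item $j$ for player $i$ is
$p_{ij}=\max_{k\ne i}b_{kj}$. The set of her free items is
\[
  U_i=\{j\in M : p_{ij}=0\},
\]
and the other items are contested. Note that $U_i$ does not depend on
her own bids.

We describe strategies as follows. Let $H$ be the cumulative
distribution function (CDF) of a bid, with $H(0)<1$. A player
\emph{targets} a random set $A\subseteq M$ \emph{using} $H$ if she bids
$0$ outside $A$, and draws her bid for each item of $A$ independently
from $H$ conditioned on being positive. If $\Pr[j\in A]=1-H(0)$, then
her bid for $j$ has CDF $H$.

\subsection{Types of valuations}

A valuation $v$ is \emph{unit-demand} if $v(S)=\max_{j\in S}v(\{j\})$
for all nonempty $S$. It is

\smallskip
\noindent-- \emph{OXS}, if there are unit-demand valuations
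$v^1,\dots,v^r$ such that $v(S)$ is the maximum of $\sum_t v^t(S_t)$
over all partitions $(S_1,\dots,S_r)$ of $S$;

\noindent-- \emph{submodular}, if its \emph{marginal values}
$v(S\cup\{j\})-v(S)$ do not increase as $S$ grows;

\noindent-- \emph{fractionally subadditive (XOS)}, if it is a maximum of
additive valuations;

\noindent-- \emph{subadditive}, if $v(S\cup T)\le v(S)+v(T)$ for all
$S,T$.

\smallskip
\noindent Each of these four classes is contained in the
next~\cite{LLN06}.

\section{Submodular valuations}\label{sec:submodular}

We first compute the cost of a bid for a single item. We then turn this
into a sufficient condition for equilibrium with arbitrary valuations,
and apply it to the grid.

\subsection{The Price Distribution}\label{sec:price}

For $V>1$, consider the CDF
\[
  F_V(x)=\frac{V-1}{V-x},\qquad x\in[0,1].
\]
Its only atom is at $0$, where $F_V(0)=1-1/V$.

\begin{lemma}\label{lem:pay}
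Suppose that $p_{ij}$ has CDF $F_V$, and that player $i$ bids $x$ for
item $j$. Then her expected payment for $j$ is at least
$V\cdot\Pr[j\in X_i\setminus U_i]$, with equality if $x\le1$.
\end{lemma}

\begin{proof}
If $x=0$, both quantities are $0$. If $0<x\le1$, a tie has probability
$0$, so her expected payment is
\begin{equation}\label{eq:pay}
  xF_V(x)=V\bigl(F_V(x)-F_V(0)\bigr)
  =V\cdot\Pr[j\in X_i\setminus U_i].
\end{equation}
If $x>1$, she always wins, and pays $x>1=V\cdot\Pr[j\notin U_i]$.
\end{proof}

\subsection{An Equilibrium Criterion}

\begin{lemma}\label{lem:eq}
A mixed profile $\B$ is a Nash equilibrium if, for every player $i$,
there is a number $V_i>1$ such that
\begin{enumerate}
\item[(a)] all marginal values of $v_i$ are at most $V_i$;
\item[(b)] under $\B$, each price $p_{ij}$ has CDF $F_{V_i}$;
\item[(c)] under $\B$, $v_i(X_i)=v_i(U_i)+V_i\,|X_i\setminus U_i|$ with
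probability $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let player $i$ use any strategy, while the others follow $\B$. Summing
Lemma~\ref{lem:pay} over the items, and then using~(a) and monotonicity,
we get
\[
  \E[u_i]
  \;\le\;\E\bigl[v_i(X_i)-V_i\,|X_i\setminus U_i|\bigr]
  \;\le\;\E\bigl[v_i(U_i)\bigr].
\]
The right-hand side does not depend on her strategy. If she plays $B_i$,
the first inequality is tight, because by~(b) no bid in $\B$ exceeds
$1$, and the second is tight by~(c). So $B_i$ is a best response.
\end{proof}

\subsection{Tight Lower Bound}

\begin{theorem}\label{thm:oxs}
For every $n\ge2$, there is a simultaneous first-price auction with $n$
OXS players that has, under every tie-breaking rule, a mixed Nash
equilibrium with
\[
  SW=\bigl(1-(1-1/n)^n\bigr)\cdot\OPT.
\]
Letting $n\to\infty$, the mixed PoA for OXS valuations is at least
$e/(e-1)$.
\end{theorem}

\begin{proof}
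Let $M=\{1,\dots,n\}^n$. A \emph{column} of player $i$ is a set of $n$
items that differ only in coordinate~$i$. Define $V>1$ by
$1-1/V=(1-1/n)^{n-1}$, and let $v_i(S)$ be $V$ times the number of
columns of player $i$ that meet $S$. This valuation is OXS, with one
unit-demand valuation per column, and it satisfies~(a) with $V_i=V$.

Player $i$ picks $s_i\in\{1,\dots,n\}$ uniformly, and targets the slice
$A_i=\{w\in M: w_i=s_i\}$ using $H=F_V^{1/(n-1)}$. Each item lies in
$A_i$ with probability $1/n=1-H(0)$. So every bid has CDF $H$, and every
price has CDF $H^{n-1}=F_V$, which is~(b).

Consider a column $C$ of player $i$. It has exactly one item $w$ in
$A_i$, and every other player's slice either contains $C$ or misses it.
Hence $C$ is entirely free or entirely contested. If it is free, player
$i$ wins $w$, and $C$ adds $V$ to both $v_i(X_i)$ and $v_i(U_i)$. If it
is contested, she can win only $w$ in $C$, so $C$ adds $V|X_i\cap C|$ to
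$v_i(X_i)$ and nothing to $v_i(U_i)$. Summing over the columns
gives~(c), and by Lemma~\ref{lem:eq} the profile is a Nash equilibrium.

In both cases $C$ adds $V$ to $v_i(X_i)$ exactly when she wins $w$, so
$v_i(X_i)=V|X_i\cap A_i|$. Every targeted item goes to a player who
targets it, and therefore
\[
  SW=V\,|A_1\cup\dots\cup A_n|=V\bigl(n^n-(n-1)^n\bigr).
\]
On the other hand, assigning each item $w$ to the player
$i\equiv w_1+\dots+w_n\pmod n$ gives every player an item from each of
her $n^{n-1}$ columns. Thus $\OPT=Vn^n$.
\end{proof}

\section{Subadditive valuations}\label{sec:subadditive}

The same criterion gives the second bound. As in~\cite{CKST16}, there
are two players and ties go to player~$2$.

\begin{theorem}\label{thm:sub}
For every integer $k\ge2$, there is a simultaneous first-price auction
with two subadditive players that has a mixed Nash equilibrium with
$\E[SW]\le(\frac12+\frac1k)\cdot\OPT$. Letting $k\to\infty$, the mixed
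PoA for subadditive valuations is at least $2$.
\end{theorem}

\begin{proof}
There are $k^2$ items. Player $1$ has value $k$ for every nonempty set.
Player $2$ has value $2k^2$ for $M$, and $k^2$ for every other nonempty
set. Both valuations are subadditive, and (a) holds with $V_1=k$ and
$V_2=k^2$.

Player $1$ targets one uniformly random item $\ell$, using $F_{k^2}$.
Player $2$ targets $M$ with probability $1/k$, and $\emptyset$
otherwise, using $F_k$. Since $1-F_V(0)=1/V$, their bids have CDFs
$F_{k^2}$ and $F_k$, respectively, which is~(b).

Player $2$ always wins all of $U_2=M\setminus\{\ell\}$, and winning
$\ell$ adds $k^2$ to her value. For player $1$, either $U_1=M$ and she
wins $\ell$, or $U_1=\emptyset$ and she wins at most $\ell$. So (c)
holds for both players, and by Lemma~\ref{lem:eq} the profile is a Nash
equilibrium.

Player $2$ can win $\ell$ only when she targets $M$. Hence
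$\E[SW]\le k+k^2+\frac1k\cdot k^2=k^2+2k$, whereas
$\OPT\ge v_2(M)=2k^2$.
\end{proof}

\section{Bid-Dependent Auctions}\label{sec:general}

In a \emph{bid-dependent} auction~\cite{CKST16}, each item still goes to
a highest bidder. A player who bids $x$ for item $j$ pays $q^w_j(x)$ if
she wins it, and $q^l_j(x)$ if she loses it. These functions are
continuous and non-decreasing, they vanish at $0$, they satisfy
$q^l_j\le q^w_j$, and no $q^w_j$ is identically zero. For example,
$q^w_j(x)=q^l_j(x)=x$ gives the all-pay auction.

\begin{theorem}\label{thm:general}
Theorems~\ref{thm:oxs} and~\ref{thm:sub} hold for simultaneous
bid-dependent auctions, for every choice of the payment functions.
\end{theorem}

\begin{proof}
As $M$ is finite, some positive value is attained by all the functions
$q^w_j$. Measuring payments and valuations in this unit, we may choose
$T_j>0$ with $q^w_j(T_j)=1$ for every $j$. For item $j$, replace $F_V$
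throughout by
\[
  F_{V,j}(x)=\frac{V-1+q^l_j(x)}
  {\bigl(V-1+q^l_j(x)\bigr)+\bigl(1-q^w_j(x)\bigr)},
  \qquad x\in[0,T_j].
\]
In the denominator, the first bracket is positive and non-decreasing,
and the second is non-increasing and vanishes at $T_j$. So $F_{V,j}$ is
a CDF whose only atom is at $0$, and again $F_{V,j}(0)=1-1/V$.
Multiplying out the definition gives
\[
  F_{V,j}(x)\,q^w_j(x)+\bigl(1-F_{V,j}(x)\bigr)\,q^l_j(x)
  =V\bigl(F_{V,j}(x)-F_{V,j}(0)\bigr).
\]
The left-hand side is the expected payment of a bid $x\in(0,T_j]$
against a price with CDF $F_{V,j}$, so this identity takes the place
of~\eqref{eq:pay}. A zero bid pays nothing, and a bid above $T_j$ always
wins and pays at least $1$. Hence Lemma~\ref{lem:pay} holds with the
condition $x\le T_j$ in place of $x\le1$.

Lemma~\ref{lem:eq} uses the payment rule only through
Lemma~\ref{lem:pay}, and the two constructions use the price
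distribution only through its value at $0$. All three proofs therefore
apply unchanged.
\end{proof}

\end{document}
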